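\documentclass[reqno, 11pt, a4paper, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\Dc{\mathcal{D}}
\def\Ic{\mathcal{I}}
\def\Pc{\mathcal{P}}
\DeclareMathOperator{\cl}{cl}

\title{A short proof of Walsh's concentration estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Walsh's theorem bounding the incidences between two families of varieties in terms of their concentration on varieties of higher dimension. It applies in every dimension and characteristic, allows varieties of any degree and gives an explicit constant. From algebraic geometry it needs only the Nullstellensatz, Bezout's inequality and generic hyperplane sections. A variant of the argument removes a term from Walsh's bound for $r$-rich varieties.
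\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Guth and Katz \cite{GK} proved that lines in $\R^3$ have far fewer incidences than the Szemer\'edi--Trotter theorem \cite{ST} allows, unless many of them share a plane or a regulus. Koll\'ar \cite{K}, among others, obtained three-dimensional results of this type over other fields. In higher dimensions a family can accumulate on varieties of many different dimensions and degrees, and one is led to the following problem.

\begin{que}
\label{Q}
Given a family of varieties with many incidences, how does one find a variety that contains a large part of the family relative to its own degree?
\end{que}

A general answer was given by Walsh \cite{W2}. As in that article, varieties and their degrees are understood over the algebraic closure of the ground field, so we fix an algebraically closed field $\K$ of any characteristic. For a finite family $T$ of irreducible varieties in $\K^n$, let $\deg(T)$ be the sum of their degrees and $T_W$ the subfamily of those contained in $W$. The concentration of $T$ in dimension $j$ is
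$$ \Dc_j(T) = \max_{\dim(W)=j} \frac{\deg(T_W)}{\deg(W)}. $$
Here $W$ may range over irreducible varieties or over algebraic sets of pure dimension $j$, since both give the same value. The incidences of $T$ with a second family $S$ are counted by
$$ \Ic(S,T) = \sum_{s \in S} \deg(s) \, |\{ t \in T : s \subseteq t \}|. $$
The purpose of this article is to give a short proof of the main result of \cite{W2}.

\begin{teo}[{Walsh \cite[Theorem 1.1]{W2}}]
\label{main}
Let $0 \le d < n$. If $S$ and $T$ are finite families of irreducible varieties in $\K^n$, of dimensions $d$ and $d+1$ respectively, then
$$ \Ic(S,T) \le K \sum_{m=1}^{n-d} \deg(S)^{1/m} \deg(T)^{1-1/m} \Dc_{d+m}(T)^{1/m}, $$
where $K$ depends only on $n$.
\end{teo}

Our argument gives $K=(2^{n+3} n!)^2$. The proof in \cite{W2} locates the variety of Question \ref{Q} one dimension at a time. It partitions $T$ repeatedly, inside a double induction that keeps track of a chain of nearly minimal varieties containing the family. It also rests on the theory of partial degrees and the Siegel-type lemmas of \cite{W1}, which in turn use estimates of Chardin and Philippon \cite{CP}. These techniques have been taken further by Tidor, Yu and Zakharov \cite{TYZ} in their work on distinct distances in $\R^3$, where varieties of large degree are handled as approximate complete intersections.

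We shall need none of these tools. Our answer to Question \ref{Q} is to take all polynomials of degree at most $e$ that vanish on the family, for one suitable $e$, and to look at the components of their common zero set.

For non-empty $T$ we have $\Dc_{d+1}(T)=1$, so the first term in Theorem \ref{main} is $K\deg(S)$. With a little more work its coefficient can be lowered to $1$, which makes the estimate useful even when each element of $S$ lies in just two elements of $T$. Let $\Pc_r(T)$ be the family of $d$-dimensional irreducible varieties contained in $r$ or more elements of $T$.

\begin{teo}
\label{sharp}
In the setting of Theorem \ref{main}, there is a constant $C$ depending only on $n$ such that
\begin{equation}
\label{sharp1}
\Ic(S,T) \le \deg(S) + C \sum_{m=2}^{n-d} \deg(S)^{1/m} \deg(T)^{1-1/m} \Dc_{d+m}(T)^{1/m}.
\end{equation}
In particular, with $l=\dim(T)$, for every $r \ge 2$ we have
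\begin{equation}
\label{sharp2}
\deg(\Pc_r(T)) \lesssim_n \frac{\deg(T)}{r} \sum_{m=1}^{n-l} \left( \frac{\Dc_{l+m}(T)}{r} \right)^{1/m}.
\end{equation}
\end{teo}

This strengthens \cite[Theorem 1.3]{W2}, which concerns $k$-free subfamilies of $\Pc_r(T)$ and has the additional term $k^{1/2}\deg(T)/r$. We do not treat the variants for real curves and for restricted families \cite[Theorems 1.2 and 1.4]{W2}.

\subsection{Overview of the method}

Let $H_T(e)$ be the number of linear conditions that vanishing on $T$ imposes on polynomials of degree at most $e$, and let $\cl_e(T)$ be the common zero set of the polynomials satisfying these conditions. The algebraic heart of the proof is that
\begin{equation}
\label{heart}
\text{the $j$-dimensional part of $\cl_e(T)$ has degree at most } n! \, H_T(e) \, e^{-j}.
\end{equation}
Cutting with hyperplanes reduces this to the case $j=0$, which we prove by counting monomials.

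To see how this is used, let $S$ consist of points and $T$ of lines, each containing more than $e$ of the points. Then $H_T(e) \le |S|$. Every line lies in some component of $\cl_e(T)$, so (\ref{heart}) gives
$$ |T| \le n! \, |S| \sum_{j=1}^n \Dc_j(T) \, e^{-j}. $$
If the $j$th summand is the largest, this says that $e|T|$ is bounded by the $j$th term of Theorem \ref{main}. The theorem follows when all lines contain about the same number of points. In general, summing over dyadic values of $e$ would cost a logarithm in the term $j=1$. We avoid this loss by passing to a minimal counterexample. There every point lies on many lines, and random sampling shows that $H_T(e)$ is too small for the one-dimensional components to matter.

Several of these ideas have earlier sources. The set $\cl_e(T)$ is the finite degree closure of Nie and Wang \cite{NW}, who bounded its cardinality over finite fields through Hilbert functions and leading monomials. The case $j=0$ of (\ref{heart}) is a global analogue of Lech's inequality \cite{L} between the multiplicity and the colength of an ideal, which is also proved by passing to monomials. Up to the constant, (\ref{heart}) could be derived from the lower bound for Hilbert functions in \cite{CP}, but the direct proof given here is elementary. The sampling step is a form of the degree-reduction of Guth and Katz \cite{GK0,GK}.

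\subsection{Organisation of the paper}

Section \ref{S2} fixes notation and records some classical facts. We establish (\ref{heart}) in Section \ref{S3} and deduce Theorem \ref{main} in Section \ref{S4}. Section \ref{S5}, which is not needed for Theorem \ref{main}, contains the proof of Theorem \ref{sharp}.

\section{Preliminaries}
\label{S2}

\subsection{Notation}

Let $R=\K[x_1,\ldots,x_n]$ and let $R_e$ be the space of polynomials of degree at most $e$. We denote by $Z(U)$ the common zero set of $U \subseteq R$ and by $I(X)$ the ideal of $X \subseteq \K^n$. The degree of an irreducible variety is that of its projective closure, and the degree of an algebraic set is the sum of the degrees of its components. Components are always irreducible components. We put
$$ H_X(e) = \dim R_e/(I(X) \cap R_e), \qquad \cl_e(X) = Z(I(X) \cap R_e). $$
Thus $H_X(e)$ is the dimension of the space of restrictions of $R_e$ to $X$, and $H_{X \cup Y}(e) \le H_X(e)+H_Y(e)$. When these symbols are applied to a family of varieties, they refer to its union. The notation $\lesssim_n$ hides a factor depending only on $n$.

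\subsection{Algebraic preliminaries}

Bezout's inequality \cite[Theorem I.7.7]{Hart} enters through the following consequence.

\begin{lema}
\label{Bezout}
Let $t$ be an irreducible variety of dimension $j \ge 1$. If $f \in R_e$ vanishes on an algebraic subset of $t$ of pure dimension $j-1$ and degree greater than $e \deg(t)$, then $f$ vanishes on $t$.
\end{lema}

Recall also that, in any characteristic, an algebraic set $X$ of pure dimension $j \ge 1$ meets $j$ generic hyperplanes in exactly $\deg(X)$ common points. In particular, a generic hyperplane section of $X$ has pure dimension $j-1$ and degree $\deg(X)$.

\begin{lema}
\label{slice}
Let $X$ have pure dimension $j \ge 1$, let $Y$ be an algebraic set containing no component of $X$, and let $e \ge 1$. There is some $g \in R_e$ such that $X \cap Z(g)$ has pure dimension $j-1$, has degree $e\deg(X)$ and has no component inside $Y$.
\end{lema}

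\begin{proof}
For $e=1$ take a generic hyperplane. Since $\dim(X \cap Y) \le j-1$, a component of the section lying in $Y$ would be one of the finitely many components of $X \cap Y$, and a generic hyperplane contains none of these. In general, choose $e$ hyperplanes in this way one after another, each time adding the previous sections to $Y$, and multiply their equations.
\end{proof}

These two facts give a weak form of Chardin's upper bound \cite{C}.

\begin{lema}
\label{upper}
If $X$ has pure dimension $j$, then $H_X(e) \le (e+1)^j \deg(X)$.
\end{lema}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. By subadditivity we may take $X$ irreducible. Lemma \ref{slice} gives $X' \subseteq X$ of pure dimension $j-1$ and degree $(e+1)\deg(X)$. By Lemma \ref{Bezout} we have $H_X(e)=H_{X'}(e)$, and we apply the induction hypothesis to $X'$.
\end{proof}

\section{Components of the closure}
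\label{S3}

Here we show that a space of polynomials of small codimension has a small zero set. Isolated points are treated in \S \ref{S31} and components of any dimension in \S \ref{S32}.

\subsection{Isolated points}
\label{S31}

The idea is to count, in two ways, the conditions for vanishing to a high order $k$ at all the isolated points.

\begin{lema}
\label{points}
If $U$ is a subspace of $R_e$ of codimension $h$, then $Z(U)$ has at most $n! \, h$ isolated points.
\end{lema}

\begin{proof}
Let $P$ be the finite set of isolated points, which we may assume non-empty, and let $J=I(P)$, so that $U \subseteq J$. As $Z(U) \setminus P$ is closed, there is a polynomial $g$ equal to $1$ on $P$ and to $0$ on $Z(U) \setminus P$. The ideal $gJ$ vanishes on $Z(U)$, so the Nullstellensatz gives an $N$ such that $g^N J^N$ lies in the ideal $UR$ generated by $U$. Since $R/J^N$ is finite-dimensional, we have $R=R_b+J^N$ for some $b$.

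Fix an integer $k>b$. Because $1-g \in J$, the polynomial $g$ is invertible modulo $J^k$. Hence $J^N \subseteq UR+J^k$ and
$$ R = R_b + UR + J^k. $$
Substituting this identity into itself repeatedly, we get
$$ R = R_b + UR_b + \cdots + U^{k-1}R_b + U^kR + J^k, $$
where a product of subspaces means the span of the products of their elements. Since $U \subseteq R_e$ and $U^k \subseteq J^k$, it follows that
\begin{equation}
\label{span}
R = R_{b+ke} + J^k.
\end{equation}

Order the monomials by degree and then lexicographically. Let $M$ be the set of monomials that are not the leading monomial of any element of $J^k$. These span $R/J^k$, so by the Chinese remainder theorem
\begin{equation}
\label{Mlower}
|M| \ge \dim R/J^k = |P| \binom{k+n-1}{n} \ge \frac{|P| \, k^n}{n!}.
\end{equation}

On the other hand, write an element of $M$ as $x^{k\beta+\gamma}$, with $\beta \in \mathbb{Z}_{\ge 0}^n$ and $\gamma \in \{0,\ldots,k-1\}^n$. By (\ref{span}), a monomial of degree greater than $b+ke$ is congruent modulo $J^k$ to a polynomial of smaller degree, and so is not in $M$. As $b<k$, this forces $x^\beta \in R_e$. Moreover, $x^\beta$ is not the leading monomial of any $u \in U$, for otherwise $x^{k\beta+\gamma}$ would be the leading monomial of $x^\gamma u^k \in J^k$. Exactly $\dim(U)$ monomials occur as leading monomials of elements of $U$, which leaves $h$ possibilities for $\beta$. Therefore $|M| \le h k^n$, and comparing with (\ref{Mlower}) finishes the proof.
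\end{proof}

\begin{rmk}
The factor $n!$ cannot be lowered. The span of $n$ generic elements of $R_e$ has $e^n$ isolated zeros, and its codimension is asymptotic to $e^n/n!$ as $e \to \infty$.
\end{rmk}

\subsection{Higher-dimensional components}
\label{S32}

Adding a polynomial to $U$ cannot increase its codimension, so we are free to cut the components down to points.

\begin{prop}
\label{components}
Let $e \ge 1$, let $U$ be a subspace of $R_e$ of codimension $h$ and let $X$ be a union of $j$-dimensional components of $Z(U)$. Then
$$ e^j \deg(X) \le n! \, h. $$
\end{prop}

\begin{proof}
For $j=0$ this is Lemma \ref{points}. For $j \ge 1$, let $Y$ be the union of the remaining components of $Z(U)$ and take $g \in R_e$ from Lemma \ref{slice}. The space $U'=U+\K g$ has codimension at most $h$ in $R_e$, and
$$ Z(U') = (X \cap Z(g)) \cup (Y \cap Z(g)). $$
No component of $X \cap Z(g)$ lies in $Y$, so each is a component of $Z(U')$. They have dimension $j-1$ and total degree $e\deg(X)$, and the result follows by induction on $j$.
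\end{proof}

Taking $U=I(T) \cap R_e$ gives (\ref{heart}). By the definition of $\Dc_j(T)$, and since every element of $T$ lies in some component of $\cl_e(T)$, we obtain the following.

\begin{coro}
\label{conc}
Let $T$ be a finite family of $l$-dimensional irreducible varieties and let $e \ge 1$. The elements of $T$ lying in a $j$-dimensional component of $\cl_e(T)$ have total degree at most $n! \, H_T(e) \Dc_j(T) e^{-j}$. In particular,
\begin{equation}
\label{key}
\deg(T) \le n! \, H_T(e) \sum_{j=l}^n \Dc_j(T) \, e^{-j}.
\end{equation}
\end{coro}

\section{Proof of Theorem \ref{main}}
\label{S4}

From now on $S$ and $T$ are as in Theorem \ref{main} and $l=d+1$. Let $\mu(s)$ be the number of elements of $T$ containing $s$. With $S_t$ denoting the elements of $S$ inside $t$, we have
$$ \Ic(S,T) = \sum_{s \in S} \mu(s)\deg(s) = \sum_{t \in T} \deg(S_t). $$
We first arrange in \S \ref{S41} that every term of both sums is large. We then bound $H_T(e)$ in \S \ref{S42} and contradict (\ref{key}) in \S \ref{S43}.

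\subsection{Minimal counterexamples}
\label{S41}

We consider inequalities of the form
\begin{equation}
\label{goal}
\Ic(S,T) \le K_1 \deg(S) + K_2 \sum_{m=2}^{n-d} \deg(S)^{1/m} \deg(T)^{1-1/m} \Dc_{d+m}(T)^{1/m},
\end{equation}
with $K_1,K_2 \ge 1$. For non-empty $S$ and $T$, set
$$ \lambda_m = \left( \frac{\deg(S) \Dc_{d+m}(T)}{\deg(T)} \right)^{1/m}, \qquad \Lambda = \sum_{m=2}^{n-d} \lambda_m. $$

\begin{lema}
\label{minimal}
Let $(S,T)$ violate (\ref{goal}) with $|S|+|T|$ as small as possible. Then $S$ and $T$ are non-empty, $\Lambda \ge 1$, and for all $s \in S$ and $t \in T$ we have
$$ \mu(s) > K_1, \qquad \deg(S_t) > \tfrac{1}{2} K_2 \Lambda \deg(t). $$
\end{lema}

\begin{proof}
Both families are non-empty because $\Ic(S,T)>0$. By minimality, deleting any one element must lower the left side of (\ref{goal}) by more than it lowers the right side.

Deleting $s$ lowers the left side by $\mu(s)\deg(s)$ and the right side by at least $K_1\deg(s)$, so $\mu(s)>K_1$. Deleting $t$ lowers the left side by $\deg(S_t)$. It increases no $\Dc_j(T)$, and for $m \ge 2$ concavity gives
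$$ \deg(T)^{1-1/m} - (\deg(T)-\deg(t))^{1-1/m} \ge \tfrac{1}{2} \deg(t) \deg(T)^{-1/m}. $$
So the right side drops by at least $\frac12 K_2 \Lambda \deg(t)$.

Finally, $\mu(s)>1$ shows that $T \ne \{\K^n\}$, whence $n-d \ge 2$. Since $\Dc_n(T)=\deg(T)$, we get $\Lambda \ge \lambda_{n-d} \ge 1$.
\end{proof}

\subsection{Degree-reduction}
\label{S42}

The next lemma gives two bounds for $H_T(e)$. The first will control the components of $\cl_e(T)$ of dimension greater than $l$, and the second those of dimension $l$.

\begin{lema}
\label{reduction}
Let $e,r \ge 1$ be integers. Suppose that $\mu(s) \ge r$ for all $s \in S$ and that $\deg(S_t) > 2e\deg(t)$ for all $t \in T$. Then
$$ H_T(e) \le (2e)^d \deg(S) \qquad \text{and} \qquad H_T(e) \le 3 r^{-1/2} (2e)^{l} \deg(T). $$
\end{lema}

\begin{proof}
By Lemma \ref{Bezout}, an element of $R_e$ vanishing on $S$ vanishes on $T$. Hence $H_T(e) \le H_S(e)$, and Lemma \ref{upper} gives the first bound.

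For the second, form $T_1 \subseteq T$ by selecting each element independently with probability $p=r^{-1/2}$. Say that $s \in S$ is missed if it lies in no element of $T_1$. This has probability at most $(1-p)^r \le 1/(pr)=p$. Let $T_2$ consist of those $t \in T$ for which the missed elements account for at least half of $\deg(S_t)$. By Markov's inequality, each $t$ belongs to $T_2$ with probability at most $2p$. We can therefore fix an outcome with $\deg(T_1 \cup T_2) \le 3p\deg(T)$.

Suppose $f \in R_e$ vanishes on $T_1 \cup T_2$ and let $t \in T \setminus T_2$. Then $f$ vanishes on the elements of $S_t$ that are not missed. Their total degree exceeds $e\deg(t)$, so $f$ vanishes on $t$ by Lemma \ref{Bezout}. Thus $H_T(e)=H_{T_1 \cup T_2}(e)$, and we apply Lemma \ref{upper} once more.
\end{proof}

\subsection{Conclusion of the proof}
\label{S43}

Let $A=2^n n!$ and $K=(8A)^2$. It suffices to prove (\ref{goal}) with $K_1=K_2=K$. Suppose this fails, take $(S,T)$ as in Lemma \ref{minimal} and put $e=\lceil 2A\Lambda \rceil$. Then $2e \le 6A\Lambda \le K\Lambda/2$, so Lemma \ref{reduction} applies with $r=K$. Its first bound, together with $\lambda_m \le e$, gives
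\begin{equation}
\label{big}
n! \, H_T(e) \sum_{j=l+1}^n \Dc_j(T) \, e^{-j} \le A \deg(T) \sum_{m=2}^{n-d} \left( \frac{\lambda_m}{e} \right)^m \le \frac{A\Lambda}{e} \deg(T).
\end{equation}
Its second bound, together with $\Dc_l(T)=1$, gives
$$ n! \, H_T(e) \, \Dc_l(T) \, e^{-l} \le 3AK^{-1/2} \deg(T) = \tfrac{3}{8} \deg(T). $$
Since $A\Lambda/e \le 1/2$, inserting these estimates in (\ref{key}) yields $\deg(T) \le \frac{7}{8}\deg(T)$. This contradiction proves Theorem \ref{main}. \qed

\section{A sharper first term}
\label{S5}

If the elements of $S$ are only known to lie in two elements of $T$, degree-reduction saves just a factor of $2$, so we can no longer afford to lose constants when estimating Hilbert functions. We recover them in \S \ref{S51} by passing to a larger degree, and prove Theorem \ref{sharp} in \S \ref{S52}.

\subsection{Sharper bounds on the Hilbert function}
\label{S51}

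We use two published results in this section. The first is Chardin's bound \cite{C}: if $X$ is an algebraic set of pure dimension $j$, then for all $E \ge 1$,
\begin{equation}
\label{Chardin}
H_X(E) \le \binom{E+j}{j} \deg(X).
\end{equation}
The second is the Rado--Horn theorem \cite{Ho,Ra}: if every subfamily $F$ of a finite family of vectors satisfies $|F| \le q \dim \operatorname{span}(F)$, where $q$ is a positive integer, then the family is a union of $q$ linearly independent subfamilies.

The next lemma is a version of the lower bound of Chardin and Philippon \cite{CP}, with a worse value of $a$, which we derive from Lemma \ref{points}. Partitions into independent sets were used to bound interpolation degrees by Nagel and Trok \cite{NT}, and the inductive step is Castelnuovo's classical argument.

\begin{lema}
\label{lower}
Let $e \ge 1$, let $U$ be a subspace of $R_e$ and let $X$ be a union of $j$-dimensional components of $Z(U)$. Put $a=n!(e+1)$. Then for all $E \ge a$,
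$$ H_X(E) \ge \binom{E-a+j}{j} \deg(X). $$
\end{lema}

\begin{proof}
Suppose first that $j=0$. For every $F \subseteq X$ we have $F \subseteq \cl_e(F) \subseteq Z(U)$, so the points of $F$ are isolated in $\cl_e(F)$ and Lemma \ref{points} gives $|F| \le n! \, H_F(e)$. Now $H_F(e)$ is the dimension spanned by the evaluation functionals on $R_e$ at the points of $F$. By the Rado--Horn theorem, $X$ is a union of $n!$ sets $X_i$ such that every function on $X_i$ is the restriction of an element of $R_e$.

Given $x \in X$, choose $g \in R_1$ vanishing at $x$ and at no other point of $X$, and $f_i \in R_e$ equal to $1/g$ on $X_i \setminus \{x\}$. Then $\prod_i (1-gf_i) \in R_a$ equals $1$ at $x$ and $0$ on the rest of $X$. Hence $H_X(E)=|X|$ for $E \ge a$.

Now let $j \ge 1$. As in the proof of Proposition \ref{components}, Lemma \ref{slice} gives $g \in R_1$ such that $X'=X \cap Z(g)$ is a union of $(j-1)$-dimensional components of $Z(U+\K g)$, with $\deg(X')=\deg(X)$. Multiplication by $g$ is injective on $R/I(X)$ and its image vanishes on $X'$, so $H_X(i) \ge H_X(i-1)+H_{X'}(i)$. Summing over $a \le i \le E$ and using induction on $j$,
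$$ H_X(E) \ge \sum_{i=a}^E \binom{i-a+j-1}{j-1} \deg(X) = \binom{E-a+j}{j}\deg(X), $$
as claimed.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
\label{S52}

Suppose (\ref{goal}) fails with $K_1=1$ and $K_2=C$, and take $(S,T)$ as in Lemma \ref{minimal}, so that $\mu(s) \ge 2$ for all $s \in S$. With $A=2^n n!$ as before, put
$$ e=\lceil 4A\Lambda \rceil, \qquad a=n!(e+1), \qquad E=4na. $$
Since $E \lesssim_n \Lambda$, taking $C$ large in terms of $n$ ensures that $\deg(S_t)>2E\deg(t)$ for all $t \in T$. In particular the first bound of Lemma \ref{reduction} holds, and hence so does (\ref{big}).

By (\ref{big}) and Corollary \ref{conc}, the elements of $T$ lying in a component of $\cl_e(T)$ of dimension greater than $l$ have total degree at most $\deg(T)/4$. The remaining elements are themselves components of $\cl_e(T)$. Applying Lemma \ref{lower} to their union, and noting that $(1-a/E)^l \ge 3/4$, we obtain
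\begin{equation}
\label{nine}
H_T(E) \ge \frac{3}{4} \binom{E-a+l}{l} \deg(T) \ge \frac{9}{16} \binom{E+l}{l} \deg(T).
\end{equation}

For the opposite estimate we replace sampling by the usual maximal cut argument. Given a colouring of $T$ with two colours, call $s \in S$ mixed if it lies in elements of both colours, and choose a colouring maximising the total degree of the mixed elements. Changing the colour of $t$ affects only $S_t$, and it makes every unmixed element of $S_t$ mixed because $\mu \ge 2$. By maximality, the mixed elements of $S_t$ have total degree at least $\deg(S_t)/2 > E\deg(t)$.

An element of $R_E$ vanishing on one colour class vanishes on all mixed elements, and thus on all of $T$ by Lemma \ref{Bezout}. Applying (\ref{Chardin}) to the class of smaller degree gives
$$ H_T(E) \le \frac{1}{2} \binom{E+l}{l} \deg(T). $$
This contradicts (\ref{nine}) and proves (\ref{sharp1}).

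Finally, let $r \ge 2$ and $S=\Pc_r(T)$. This family is finite, since its elements are components of pairwise intersections of elements of $T$, and we may assume it is non-empty. We have $\Ic(S,T)-\deg(S) \ge r\deg(S)/2$, so by (\ref{sharp1}) there is some $2 \le m \le n-d$ with
$$ r \deg(S) \lesssim_n \deg(S)^{1/m} \deg(T)^{1-1/m} \Dc_{d+m}(T)^{1/m}. $$
Rearranging,
$$ \deg(S) \lesssim_n \frac{\deg(T)}{r} \left( \frac{\Dc_{l+m-1}(T)}{r} \right)^{1/(m-1)}, $$
and (\ref{sharp2}) follows. \qed

\end{document}
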